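\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\Fix}[1]{\mathsf{Fix}\,(#1)}
\newcommand{\ca}[1]{\mathcal{#1}}

\begin{document}

\title{\bf A short proof of the Hirsch--Weinstein fixed point theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hirsch and Weinstein proved that a connected supersoluble Lie group,
acting analytically on a compact surface of nonzero Euler
characteristic, must fix a point. We deduce this from Poincar\'e's
theorem on a single vector field, using one flow box and an induction
along a chain of ideals. The surface may have boundary. The argument
also shows that when there is an open orbit, the group fixes a point as
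soon as each of its one-parameter subgroups does, whatever the Euler
characteristic.
\end{abstract}

\section*{Introduction}

Throughout, $M$ is a compact connected real analytic surface, with Euler
characteristic $\chi(M)$. It may be nonorientable and may have a
boundary $\partial M$. The Lie group $G$ is connected, and $\ca G$ is
its Lie algebra. An action of $G$ on $M$ is \emph{analytic} if the map
$G\times M\to M$ is, and $\Fix G$ is the set of points fixed by all of
$G$.

The only fixed point theorem we use is the classical one of Poincar\'e,
which also follows from Lefschetz's theorem:
\begin{itemize}
\item[(P)] \emph{On a compact surface of nonzero Euler characteristic,
every smooth vector field tangent to the boundary has a zero.}
\end{itemize}
Lima \cite{Li64} generalized (P) to actions of abelian groups, and
Plante \cite{Pl86} to nilpotent ones. The same papers contain fixed
point free actions of the affine group of the line, and such actions
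can be made $C^\infty$ on every compact surface (see \cite{Tu16}).

Call $G$ \emph{supersoluble} if $\ca G$ has a chain of ideals
$0=\ca G_0\subset\ca G_1\subset\dots\subset\ca G_m=\ca G$ with
$\dim\ca G_j=j$. (Remark \ref{rem} compares this standard definition
with the wording in \cite{HW01}.) Our purpose is to give a short proof
of the following result.

\begin{theorem}[Hirsch and Weinstein \cite{HW01}]\label{th:main}
If a connected supersoluble Lie group $G$ acts analytically on $M$, and
$\chi(M)\ne0$, then $\Fix G\ne\varnothing$.
\end{theorem}

The original proof determines the topology of all the orbits. It draws
on Plante's theorem about solvable groups acting on the circle, on the
structure of analytic sets, and on the theory of closed subgroups of
solvable groups. Turiel \cite{Tu03} went on to list the groups that can
act analytically without fixed points when $\chi(M)\neq0$.

Theorem \ref{th:main} also follows from later and more general theorems
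on sets of zeros of nonzero index. Hirsch \cite{Hi12} allows a boundary,
and uses Dold's fixed point index and {\L}ojasiewicz's triangulation
theorem. The papers \cite{Hi15,HT16,HT18} assume
$\partial M=\varnothing$. The shortest earlier argument we know is that
of Hirsch and Turiel \cite{HT18}, which refines \cite{Hi15}. It puts a
vector field in normal form along its zero set, shows that this set
consists of circles, extends the direction of the field across them,
and computes the index in a double cover.

The proof below needs no index, no order of vanishing, no extension of
line fields, and no global description of orbits or zero sets. The
boundary requires no separate argument. Actions without a 2-dimensional
orbit are dealt with at once, as in \cite{HW01}. For all other actions,
topology serves only to verify the last hypothesis of this statement:

\begin{proposition}\label{th:prop}
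Let a connected supersoluble Lie group $G$ act analytically on $M$ with
at least one 2-dimensional orbit. If every one-parameter subgroup of $G$
has a fixed point, then so does $G$.
\end{proposition}

We follow the zeros of $X+\varepsilon Y$ inside the set where two fields
are linearly dependent. This device is not new: Hirsch
\cite[\S4.1]{Hi12} applies it to a pair of fields, in extending a theorem
of Bonatti \cite{Bo92}. What we add is the inductive statement $(*_j)$
below. It does the job of the stability of the index, and the same
inductive step carries us from one field to the whole Lie algebra. To
our knowledge this induction and Proposition \ref{th:prop} have not
appeared before.

The proposition does need the 2-dimensional orbit:

\begin{example}
The commuting fields $\cos y\,\partial_x$ and $\sin y\,\partial_x$
generate an analytic action of $\RR^2$ on the torus
$(\RR/2\pi\mathbf Z)^2$. Each linear combination of them vanishes
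somewhere, but they have no common zero.
\end{example}

\section*{Proof of Theorem \ref{th:main}}

Let $\ca L$ be the Lie algebra of vector fields on $M$ induced by the
one-parameter subgroups of $G$. These fields are analytic and tangent to
$\partial M$. The tangent space at $p$ to the orbit of $p$ is
$E(p)=\{Y(p):Y\in\ca L\}$.

\begin{lemma}\label{th:lines}
If every orbit is 1-dimensional, then $\chi(M)=0$.
\end{lemma}

\begin{proof}
Here $E$ is a smooth line field tangent to $\partial M$. Its unit
vectors, for any Riemannian metric, form a double cover $N$ of $M$.
Assigning to each $v\in N$ the lift of the vector $v$ gives a nowhere
zero vector field on $N$, tangent to $\partial N$. By (P),
$0=\chi(N)=2\chi(M)$.
\end{proof}

Thus if $\chi(M)\ne0$, there is either a fixed point or a 2-dimensional
orbit, and by (P) every element of $\ca L$ has a zero. So Theorem
\ref{th:main} follows from Proposition \ref{th:prop}, whose hypotheses we
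now assume.

Being a quotient of $\ca G$, the algebra $\ca L$ has a basis
$X_1,\dots,X_n$ such that $X_1,\dots,X_j$ span an ideal for each $j$.
Since $G$ is connected, it preserves these ideals. Hence each $g\in G$
carries $X_1$ to a constant multiple of itself, and the compact sets
\[
K_j=\{p\in M: X_1(p)=\dots=X_j(p)=0\}
\]
are $G$-invariant. We have $K_0=M$ and $K_n=\Fix G$.

For $Y\in\ca L$ put
\[
D(Y)=\{p\in M: X_1(p)\wedge Y(p)=0\},
\]
and call $Y$ \emph{generic} if $D(Y)\ne M$. The nongeneric fields form a
linear subspace of $\ca L$. Generic fields exist: a 2-dimensional orbit
is open, so by analyticity it contains a point $p$ with $X_1(p)\ne0$,
and there $E(p)=T_pM$.

\begin{lemma}\label{th:box}
If $Y$ is generic and $Y(p)\ne0$, then every point of $D(Y)$ close
enough to $p$ lies on the $Y$-trajectory through $p$.
\end{lemma}

\begin{proof}
Take analytic flow box coordinates $(x,y)\in I\times J$ with $p=(0,0)$
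and $Y=\partial_x$. Here $I$ and $J$ are intervals, with $J=[0,\delta)$
if $p\in\partial M$. The flow of $Y$ preserves $Y$ and rescales $X_1$,
so it preserves $D(Y)$. Therefore $D(Y)$ meets the box in $I\times S$,
where $S\subset J$ is the zero set of the analytic function
$y\mapsto\det(X_1,Y)(0,y)$. If $S=J$, then $X_1\wedge Y$ vanishes on an
open set, hence on $M$, and $Y$ is not generic. So $S$ has no
accumulation point in $J$, and after shrinking $J$ we have
$S\subset\{0\}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{th:prop}]
We show by induction on $j$ that
\begin{equation}
\text{every generic $Y\in\ca L$ has a zero in $K_j$.}\tag{$*_j$}
\end{equation}
Statement $(*_0)$ holds by hypothesis, and $(*_n)$ implies that
$K_n=\Fix G$ is nonempty.

Assume $(*_{j-1})$ and let $Y$ be generic. At most one of the fields
$X_j+\frac1kY$, $k=1,2,\dots$, is nongeneric, because the difference of
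any two is generic. So for all large $k$ there is $p_k\in K_{j-1}$ with
\begin{equation}\label{eq}
X_j(p_k)+\tfrac1k\,Y(p_k)=0.
\end{equation}
Each $p_k$ belongs to $D(Y)$: for $j=1$ by (\ref{eq}), and for $j>1$
because $X_1(p_k)=0$. Passing to a subsequence, let $p_k\to p\in
K_{j-1}$. Then (\ref{eq}) gives $X_j(p)=0$, so $p\in K_j$.

Suppose $Y(p)\ne0$. By Lemma \ref{th:box}, some $p_k$ lies on the
$Y$-trajectory through $p$. On that trajectory $Y$ is nowhere zero,
while $X_j$ is identically zero because $K_j$ is invariant. This
contradicts (\ref{eq}). Hence $Y(p)=0$, which proves $(*_j)$.
\end{proof}

The proof of Theorem \ref{th:main} is complete.

\begin{remark}[on terminology]\label{rem}
In \cite{HW01} supersolubility is expressed by the condition that each
element lie in a subalgebra of codimension one. The induction there
applies this condition to subalgebras of $\ca G$ as well, and it has to
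be understood in that way. Imposed on $\ca G$ alone, it would admit
$Q\times\RR$, where $Q$ is the group of \cite[Example 3]{HW01}, which
acts analytically on $S^2$ without fixed points.

Imposed on all subalgebras of dimension at least 2, the condition
implies our definition, so no generality has been lost. Indeed, it
excludes $\mathfrak{so}(3)$ and $\mathfrak{sl}(2,\RR)$ as subalgebras, so
$\ca G$ is solvable. Suppose some $\operatorname{ad}Y$ has a nonreal
eigenvalue. Then it acts irreducibly on a plane
$V\subset[\ca G,\ca G]$, which generates a nilpotent subalgebra $\ca N$
with $\ca N/[\ca N,\ca N]\cong V$. A codimension one subalgebra of
$\RR Y+\ca N$ containing $Y$ meets $\ca N$ in an
$\operatorname{ad}Y$-invariant subalgebra of codimension one. This
contains $[\ca N,\ca N]$ by nilpotency, and so yields an invariant line
in $V$, which is impossible. Thus all eigenvalues are real, and Lie's
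theorem provides the chain of ideals.
\end{remark}

\end{document}
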